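\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\myparagraph}[1]{\paragraph{#1.}}

\begin{document}
\title{Simple Proofs of Optimal Cache-Oblivious Bounds for\\ Grid Computations on Asymmetric Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On non-volatile main memories, a write can cost $\omega\gg1$ times as much as a read. Blelloch and Gu showed that in this setting the cache-oblivious complexity of a $k$-d grid, an abstraction of matrix multiplication and many dynamic programs, is $\Theta(\omega^{1/k}n^k/(M^{1/(k-1)}B))$. Their lower bound is restricted to constant-branching divide-and-conquer algorithms, and it comes from an optimization over the size and shape of the subproblems.

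In this paper, we give a short proof of this theorem. Every block of consecutive operations, of a suitable length, forces either writes on one cache or reads on a larger one. Adding up these costs shows that no cache-oblivious algorithm, recursive or not, beats the bound on both caches. When the subproblems keep a fixed shape, as they do in the original proof, an equally short argument gives the bound on each single cache. The matching upper bound follows from a direct count, with no recurrences to solve.
\end{abstract}

\section{Introduction}

In the \emph{ideal-cache model}~\cite{Frigo99}, a processor works on a cache of $M$ words, which exchanges lines of $B$ words with a large main memory. A \emph{cache-oblivious} algorithm knows neither parameter, so one sequence of operations has to serve every cache. Non-volatile memories add a third parameter, since writing a line may cost $\omega\ge1$ times as much as reading it~\cite{BFGGS15}.

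Blelloch and Gu~\cite{BG} studied this asymmetry for the \emph{$k$-d grid}. The case $k=3$ includes matrix multiplication, and the case $k=2$ includes the least-weight subsequence and RNA recurrences. Throughout the paper we write
\[
d=k-1,\qquad \lambda=\omega^{1/k},\qquad \rho=\lambda^{d},\qquad
T(n,M)=\frac{\lambda\, n^k}{M^{1/d}B},
\]
so that $\omega=\lambda\rho$. The main theorem of~\cite{BG} is that a grid of size $n$ has asymmetric cache complexity $\Theta(T(n,M))$. The upper bound is attained with $O(\log^2n)$ span. The lower bound is stated for algorithms in the \emph{constant-branching cache-oblivious (CBCO) paradigm}, and its authors ask whether this restriction can be dropped.

\begin{table}[t]
\centering
\def\arraystretch{1.25}
\begin{tabular}{llll}
\toprule
\bf Algorithms & \bf Cost & \bf Holds at & \bf Theorem\\
\midrule
All cache-oblivious algorithms & $\Omega(T)$ & $(n,M)$ or $(n,\rho M)$ & \ref{thm:general}\\
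Scale-free, as in the proof in~\cite{BG} & $\Omega(T)$ & every $(n,M)$ with $M\ge\rho$ & \ref{thm:scalefree}\\
CBCO, not necessarily scale-free & $\Omega(T)$ & $(n,M)$ or $(\lambda n,M)$, for $M\ge\rho$ & \ref{thm:cbco}\\
Algorithm~\ref{algo:grid}, sequential or parallel & $\Theta(T)$ & every $(n,M)$ & \ref{thm:upper}, \ref{thm:parallel}\\
\bottomrule
\end{tabular}
\caption{Asymmetric cache complexity of the $k$-d grid. The size $n$ is large compared with the cache, as specified in Section~\ref{sec:grid}.}
\label{tab:overview}
\end{table}

The original lower-bound proof reduces to cuboids of some aspect ratio and argues that this ratio stays fixed throughout the recursion (the \emph{scale-free} property). It then analyzes a piecewise cost function at its two breakpoints and optimizes over the ratio. The upper bound is obtained from four recurrences.

In this paper, we replace both analyses by counting arguments. The results are listed in Table~\ref{tab:overview}. In particular:
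\begin{itemize}
\item We prove the lower bound for all cache-oblivious algorithms: for every $M$, it holds on a cache of size $M$ or on one of size $\rho M$. The proof is one application of the Loomis--Whitney inequality. Thus the optimality of the algorithm of~\cite{BG} does not depend on the CBCO paradigm.
\item For scale-free algorithms, we prove the lower bound on each single cache, which is the form that the argument in~\cite{BG} aims at. This proof looks at one level of the recursion and does not even need the Loomis--Whitney inequality.
\item We prove the sequential and parallel upper bounds from one observation: a task whose output fills the cache consists of $\omega$ tasks whose inputs fill the cache.
\end{itemize}

The two lower bounds are independent of each other and share only Lemma~\ref{lem:cost}. We give both because the statement in~\cite{BG} leaves open whether it concerns the worst cache or every cache. The distinction matters. Appendix~\ref{sec:cbco} shows that the definition of CBCO alone does not imply the scale-free property, and that a CBCO algorithm can beat the bound at particular pairs $(n,M)$. It also proves the single-cache bound that does follow from the definition alone. The applications of the grid to individual problems are unchanged, and we do not repeat them.

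\section{Preliminaries and Related Work}\label{sec:prelim}

\myparagraph{Asymmetric cache complexity}
The cost of an execution is the number of lines read plus $\omega$ times the number of lines written, under the best offline replacement policy. We fix $B$ and write $Q(n,M)$ for this cost on a grid of size $n$. The operations of a cache-oblivious algorithm may depend on $\omega$, but not on $M$ or $B$. Hidden constants may depend on $k$, but never on $\omega$, $n$, $M$ or $B$. As in~\cite{BG}, our upper bounds do not charge for the $O(1)$ words of the call stack that each active call uses.

\myparagraph{Work and span}
Parallel algorithms use binary fork and join. The work is the number of operations, and the span is the length of the longest chain of dependent operations. The cache complexity is that of the sequential depth-first execution, from which standard scheduling theorems give parallel cache bounds~\cite{BGS10}.

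\myparagraph{Discussions of previous work}
Cutting an execution into blocks is the method of Hong and Kung~\cite{HK81}, and Irony, Toledo and Tiskin~\cite{ITT04} combined it with the Loomis--Whitney inequality. Playing two machines against one cache-oblivious algorithm is also a known idea. Brodal and Fagerberg~\cite{BF03} use it with two line sizes for sorting and permuting.

The closest argument to our Theorem~\ref{thm:general} is due to Carson et al.~\cite{Carson16}, who show that cache-oblivious matrix multiplication cannot be write-avoiding. They assume that an algorithm makes few transfers on some cache, find by averaging many blocks that touch few inputs, and deduce from the Loomis--Whitney inequality that these blocks force writes on a smaller cache. The use of two cache sizes is therefore theirs, and we regard the case $k=3$ of Theorem~\ref{thm:general} as implicit in their argument once its constants are tracked. Our proof needs neither the initial assumption nor the averaging, because the two sizes are chosen so that \emph{every} block pays the same weighted amount.

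The algorithms in Sections~\ref{sec:upper} and~\ref{sec:parallel} are those of Blelloch and Gu~\cite{BG}, with consecutive halvings merged into one step. Only their analysis is different.

\section{$k$-d Grid Computation Structure}\label{sec:grid}

Let $k\ge2$ be a constant. The \emph{cells} of a grid of size $n$ are the points of $\{1,\dots,n\}^k$. Let $\pi_j$ be the projection that deletes coordinate $j$. There are $d$ input arrays $I_1,\dots,I_d$ and one output array $O$, each of dimension $d$. Evaluating a cell $x$ means computing, in unit time, a value from $x$ and the entries $I_1[\pi_1x],\dots,I_d[\pi_dx]$, and adding it to $O[\pi_kx]$ with an associative operation $\oplus$. We say that $x$ \emph{touches} these $k$ entries.

As in~\cite{BG}, values are indivisible and occupy one word each, and a cell is evaluated only while its entries are in the cache. An input entry enters the cache only through a read. In place of an output entry, an algorithm may update a temporary word that holds a partial sum for it. Every cell is evaluated once, and its value must reach the output. The lower bounds also allow $O$ to be one of the inputs, as happens in dynamic programming.

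We take $\lambda$ to be a power of two, which changes $\omega$, and hence all costs, by a constant factor. We assume $M\ge CB$ and $n\ge C\rho M^{1/d}$ for a sufficiently large constant $C$. The second condition says that the grid is large compared with the cache; the upper bound in~\cite{BG} assumes $n=\Omega(\rho M)$.

The only outside result that we need is the following inequality of Loomis and Whitney~\cite{LW49}: every finite set $X$ of integer points in $k$ dimensions satisfies
\begin{equation}\label{eq:lw}
|X|^{d}\le |\pi_1X|\cdot|\pi_2X|\cdots|\pi_kX|.
\end{equation}

\section{Lower Bounds}\label{sec:lower}

We first record the standard fact that touching many entries forces transfers. Section~\ref{sec:general} applies it to arbitrary algorithms, and Section~\ref{sec:scalefree} to scale-free ones.

\begin{lemma}\label{lem:cost}
Suppose that the cells evaluated in some time interval touch $P\ge2M$ entries of one array. On a cache of size $M$, the interval contains at least $P/(2B)$ reads if this array is an input, and at least $P/(2B)$ writes if it is the output.
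\end{lemma}
\begin{proof}
At most $M$ of the input entries are cached when the interval begins, and the others must be read. At most $M$ of the output entries have a word in the cache when it ends, and the new contributions to the others must have been written. Either way, at least $P-M\ge P/2$ words are moved.
\end{proof}

\subsection{Arbitrary Cache-Oblivious Algorithms}\label{sec:general}

\begin{theorem}\label{thm:general}
Every cache-oblivious algorithm for the $k$-d grid satisfies
\[
\frac{Q(n,M)}{T(n,M)}+\frac{Q(n,\rho M)}{T(n,\rho M)}\ \ge\ \frac1{10}.
\]
Hence its cost is $\displaystyle\Omega\left(\frac{\omega^{1/k}n^k}{M^{1/(k-1)}B}\right)$ for at least one of any two cache sizes in the ratio $\rho$.
\end{theorem}
\begin{proof}
The algorithm evaluates the cells in the same order on both caches. Cut this order into blocks of $S=\lceil4\rho M^{k/d}\rceil$ cells, discarding the remainder. Since $S^d\ge 2M\cdot(2\rho M)^d$, inequality~\eqref{eq:lw} shows that each block touches at least $2M$ output entries or at least $2\rho M$ entries of some input. By Lemma~\ref{lem:cost}, it costs at least $\omega M/B$ on the small cache, or at least $\rho M/B=\omega M/(\lambda B)$ on the large cache. Summing over the blocks,
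\[
Q(n,M)+\lambda\,Q(n,\rho M)\ \ge\ \left\lfloor\frac{n^k}{S}\right\rfloor\frac{\omega M}{B}
\ \ge\ \frac{n^k}{10\rho M^{k/d}}\cdot\frac{\omega M}{B}\ =\ \frac{T(n,M)}{10}.
\]
Now divide by $T(n,M)=\lambda\,T(n,\rho M)$.
\end{proof}

The proof uses nothing about the set of cells except its size. If some cells are empty, as in the dynamic programs of~\cite{BG}, it applies with $n^k$ replaced by the number of non-empty cells, provided that there are at least $S$ of them.

\subsection{Scale-Free Algorithms}\label{sec:scalefree}

The proof in~\cite[Section~4.2]{BG} uses the CBCO paradigm through the assertion that the subproblems have the same shape at all levels, up to a constant factor. We make this precise as follows. The truncation accounts for the top and the bottom of the recursion.

\begin{definition}[Scale-free algorithm]
An algorithm is \emph{scale-free} with constant $c\ge1$ if there are $s_1,\dots,s_k>0$, possibly depending on $\omega$ and $n$, with the following property. For every $t>0$, the execution splits into consecutive tasks, each of which evaluates a box whose $j$-th side is within a factor $c$ of $\min\{n,\max\{1,ts_j\}\}$.
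\end{definition}

\begin{theorem}\label{thm:scalefree}
A scale-free algorithm with constant $c$ has $Q(n,M)\ge T(n,M)/(4c^2)$ whenever $M\ge\rho$ and $n\ge2c\rho M^{1/d}$.
\end{theorem}
\begin{proof}
A task with sides $a_1,\dots,a_k$ and volume $V$ touches $V/a_j$ entries of the $j$-th array, where $O$ counts as the $k$-th. If this number is at least $2M$, then by Lemma~\ref{lem:cost} the task makes at least $1/(2a_jB)$ transfers per cell. Let $\ell=c(2M)^{1/d}$, so that $\lambda\le\ell\le n/\rho$. Number the inputs so that $s_1=\min\{s_1,\dots,s_d\}$.

If $s_k\le\rho s_1$, take $t=\ell/s_1$. Every task has $a_1,\dots,a_d\ge\ell/c$, so it touches at least $2M$ output entries. It also has $a_k\le c\rho\ell$, so its writes cost at least $\omega/(2c\rho\ell B)=\lambda/(2c\ell B)$ per cell.

If $s_k>\rho s_1$, take $t=\ell/(\lambda s_1)$. Every task has $a_2\cdots a_k\ge\rho\,(\ell/(c\lambda))^d=2M$, so it touches at least $2M$ entries of $I_1$. It also has $a_1\le c\ell/\lambda$, so its reads cost at least $\lambda/(2c\ell B)$ per cell.

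In both cases $Q(n,M)\ge\lambda n^k/(2c\ell B)\ge T(n,M)/(4c^2)$.
\end{proof}

The condition $M\ge\rho$ is not stated in~\cite{BG}, but it is needed. Computing the output entries one at a time costs $O(n^k/B)$ for $n\ge\omega$, which is $o(T(n,M))$ when $M=o(\rho)$. The first case of the proof does not use this condition.

The bound also holds, up to a constant factor, if only a constant fraction $\alpha$ of the cells is non-empty. The tasks that are at least $(\alpha/2)$-full cover at least an $\alpha/2$ fraction of the grid, and each touches at least $\alpha V/(2a_j)$ entries of the $j$-th array. It suffices to count these tasks, with $\ell=c(4M/\alpha)^{1/d}$.

\section{A Matching Upper Bound on Asymmetric Memory}\label{sec:upper}

Let $O$ be distinct from the inputs, and pad the grid with empty cells so that $n$ is a power of two. Algorithm~\ref{algo:grid} first shrinks the sides that index the output, until the last side is $\rho$ times as long as they are. From then on it halves all sides together.

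\begin{algorithm}[t]
\caption{$\textsc{Grid}(X)$}\label{algo:grid}
\DontPrintSemicolon
\KwIn{A box $X$ of shape $a\times\cdots\times a\times b$, initially the whole grid}
\lIf{$a=1$}{evaluate the $b$ cells of $X$ in order and \Return}
Halve the first $d$ sides of $X$, and if $b=\rho a$, halve the $k$-th side too\;
\lForEach{resulting box $Y$, those lower in dimension $k$ first}{$\textsc{Grid}(Y)$}
\end{algorithm}

Call a task of shape $a\times\cdots\times a\times\rho a$ an \emph{$a$-box}. For each power of two $a\le n/\rho$, the execution splits into $n^k/(\rho a^k)$ such boxes. Each touches $a^d$ output entries and $\rho a^d$ entries of every input. The projections of the tasks on any one array are nested or disjoint, so we can store the array in an order that makes all of them contiguous. This is the usual recursive layout, and it does not depend on $M$ or $B$.

\begin{theorem}\label{thm:upper}
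Algorithm~\ref{algo:grid} has asymmetric cache complexity $\displaystyle\Theta\left(\frac{\omega^{1/k}n^k}{M^{1/(k-1)}B}\right)$.
\end{theorem}
\begin{proof}
Let $u$ be the largest power of two with $u^d\le M/(8k)$. Then $u=\Theta(M^{1/d})$ and $B\le u^d$, so $k$ contiguous ranges of $u^d$ words fit in half of the cache.

A $u$-box splits into at most $\omega$ consecutive pieces, each touching $u^d$ contiguous entries of every input. If $u\ge\lambda$, the pieces are its $\lambda^k=\omega$ boxes of size $u/\lambda$, since $\rho(u/\lambda)^d=u^d$. If $u<\lambda$, cut its $1$-boxes into runs of $u^d$ cells, which gives $\rho u<\omega$ pieces.

Keep the $u^d$ outputs of the $u$-box in the cache until it finishes, and then write them once. Load the inputs of each piece when that piece starts. The reads and the writes then each cost $O(\omega u^d/B)$ per $u$-box, and so
\[
Q(n,M)=\frac{n^k}{\rho u^k}\cdot O\left(\frac{\omega u^d}{B}\right)=O\left(\frac{\lambda n^k}{uB}\right)=O(T(n,M)).
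\]
The algorithm is scale-free with $s=(1,\dots,1,\rho)$ and $c=2$. The first case in the proof of Theorem~\ref{thm:scalefree} therefore gives the matching lower bound, whether or not $M\ge\rho$.
\end{proof}

\section{Parallelism}\label{sec:parallel}

Subtasks share output entries only when the $k$-th side is halved. Following~\cite{BG}, an $a$-box with $a>1$ allocates a temporary array of $a^d$ empty sums on a stack, laid out like its output. The subtasks in the upper half of dimension $k$ use this array as their output. All subtasks run in parallel, and the temporary array is then added to the output and freed. A $1$-box sums its cells by a balanced binary recursion. Parallel subtasks now write to disjoint locations, so there are no races. The order of the summands is preserved, so associativity suffices for correctness.

\begin{theorem}\label{thm:parallel}
The parallel version of Algorithm~\ref{algo:grid} has $\Theta(n^k)$ work, $O(\log^2n)$ span, and asymmetric cache complexity $\Theta(T(n,M))$.
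\end{theorem}
\begin{proof}
The temporary arrays add $O(a^d)$ work per $a$-box, for a total of $O(\sum_a n^k/(\rho a))=O(n^k)$, where $a$ ranges over powers of two. Each of the $O(\log n)$ levels contributes $O(\log n)$ to the span.

Take $u$ as in the proof of Theorem~\ref{thm:upper}. In the depth-first execution, the temporary arrays allocated within a $u$-box occupy at most $\sum_{a\le u}a^d\le2u^d$ contiguous words. We keep them in the other half of the cache, and the $u$-box still costs $O(\omega u^d/B)$. An $a$-box with $a>u$ pays another $O(\omega a^d/B)$ to initialize and add its temporary array. These costs total $O(\sum_{a>u}\lambda n^k/(aB))=O(T(n,M))$. The cells are evaluated in the same order as before, so the same lower bound applies.
\end{proof}

\section{Conclusions and Future Work}

The asymmetric bound for the $k$-d grid follows from the same block count as the symmetric bound, once each block is charged to the more expensive of two caches. This explains the exponent $1/k$ and removes the need for any assumption on the recursion when comparing cache-oblivious algorithms over all caches. Two questions remain.
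\begin{enumerate}
\item We treated square grids that are large compared with the cache. What is the optimal cost for arbitrary side lengths?
\item The write-efficient version of Strassen's algorithm in~\cite{BG} is not a grid computation. Is there an inequality that treats its inputs and outputs separately, as~\eqref{eq:lw} does, and yields a tight bound in the same way?
\end{enumerate}

\appendix

\section{Discussions of the CBCO Paradigm}\label{sec:cbco}

Nothing above depends on this appendix. Here we determine what the definition of CBCO gives on a single cache if the scale-free property is not assumed.

A CBCO algorithm~\cite{BG} cuts each box into a constant number of sub-boxes and processes them in turn, until the boxes are small enough to be base cases. Its rule depends only on $\omega$ and the ratios of the sides. As in~\cite{BG} we disregard rounding, that is, we consider sizes $n$ for which all cuts are exact. The run of size $\lambda n$ then repeats the recursion of the run of size $n$, down to the base cases of the latter, with every side multiplied by $\lambda$. Enlarging the grid can therefore take the place of changing the cache.

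\begin{theorem}\label{thm:cbco}
If $M\ge\rho$, then every CBCO algorithm whose base cases have at most $M$ cells satisfies
\[
\frac{Q(n,M)}{T(n,M)}+\frac{Q(\lambda n,M)}{T(\lambda n,M)}=\Omega(1).
\]
\end{theorem}
\begin{proof}
Let $S=\lceil4M^{k/d}/\lambda\rceil$, which is at least $M$. Group consecutive base cases of the run of size $n$ into blocks of between $S$ and $2S$ cells, discarding a remainder of fewer than $S$ cells. Since $S^d\ge(2M/\rho)(2M)^d$, inequality~\eqref{eq:lw} shows that each block touches at least $2M$ entries of some input or at least $2M/\rho$ output entries. In the first case it costs at least $M/B$. In the second case, its enlarged copy in the run of size $\lambda n$ touches at least $\lambda^d\cdot2M/\rho=2M$ output entries and costs at least $\omega M/B$. Hence
\[
Q(n,M)+\frac{Q(\lambda n,M)}{\omega}\ \ge\ \left\lfloor\frac{n^k}{2S}\right\rfloor\frac MB=\Omega(T(n,M)).
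\]
Now divide by $T(n,M)=T(\lambda n,M)/\omega$.
\end{proof}

The next example shows that neither Theorem~\ref{thm:general} nor Theorem~\ref{thm:cbco} can be strengthened to hold at every pair $(n,M)$.

\begin{proposition}
Let $k=2$ and $\omega=4^m$ with $m\ge1$. There is a CBCO algorithm with fan-out at most four such that, for infinitely many $M$, we have $Q(n,M)=O(T(n,M)/\sqrt\omega)$ for infinitely many $n$.
\end{proposition}
\begin{proof}
Let $r$ be the ratio of the input side of a task to its output side. If $r$ is a power of four less than $\omega$, cut the output side into four. If $r=\omega$ or $r=2$, halve the input side. Otherwise, cut the input side into four. The base cases are single cells. Starting from a square, the ratio cycles through
\[
1,\ 4,\ 16,\ \dots,\ \omega,\ \omega/2,\ \omega/8,\ \dots,\ 2,\ 1,
\]
and each cycle divides both sides by $\omega$.

Let $a\ge B$ and $n\ge\omega a$ be powers of $\omega$, and let $M=Ca$. The execution splits into $n^2/(\omega a^2)$ tasks of shape $a\times\omega a$. Each is a sequence of $\omega$ squares of side $a$ with the same outputs. Keeping these outputs in the cache and loading the inputs of each square once costs $O(\omega a/B)$ per task. The total is $O(n^2/(MB))=O(T(n,M)/\sqrt\omega)$.
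\end{proof}

\end{document}
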